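\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mer}{\operatorname{Mer}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{Pfaffian functions and homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using L\"uroth's theorem, we give a short proof of the criterion of Freitag, Jimenez and Nagloo for a differential equation internal to the constants to have a generic Pfaffian solution. The proof also determines all Pfaffian elements of the field generated by the generic solutions and the constants.
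\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we give a simpler proof of the main theorem of Freitag, Jimenez and Nagloo \cite[Theorem A]{FJN}. For an algebraic differential equation internal to the constants, that theorem decides from the binding group whether the generic solutions are Pfaffian.

\subsection{The Pfaffian criterion}

Holomorphic functions $f_1,\dots,f_r$ of a variable $t$ on a complex domain form a \emph{$\mathbb C$-Pfaffian chain} if
\[ f_i'\in\mathbb C[t,f_1,\dots,f_i]\qquad(1\le i\le r), \]
and the members of such chains are called \emph{$\mathbb C$-Pfaffian}. The real version of this notion is due to Khovanskii \cite{Kho}. Following Singer \cite{Sin}, we call an algebraic group \emph{Eulerian} if it has a subnormal series of closed subgroups whose quotients are finite or isomorphic to $\mathbb G_a$, $\mathbb G_m$ or $\mathrm{PSL}_2$. A solution of a differential equation over $K$ is \emph{generic} if it satisfies no equation of lower order over $K$.

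\begin{thmA}
Let $K$ be a differential subfield of $\mathbb C(t)$, let $P\in K[x_n,\dots,x_0]$ be irreducible, and suppose that the generic type $p\in S_1(K)$ of
\[ P(y^{(n)},\dots,y',y)=0 \tag{$E$} \]
is internal to the constants, with binding group $G$.
\begin{enumerate}
\item A generic meromorphic solution of $(E)$ is $\mathbb C$-Pfaffian on some domain if and only if $G$ is Eulerian.
\item If $|K|<2^{\aleph_0}$, then generic meromorphic solutions exist. Hence $(E)$ has a generic $\mathbb C$-Pfaffian solution on some domain if and only if $G$ is Eulerian.
\end{enumerate}
\end{thmA}

Part (2) is \cite[Theorem A]{FJN}, where $K$ is countable by the conventions of \cite[Section 2.1]{FJN}. Some restriction on $K$ is needed for existence: over $K=\mathbb C$, the equation $y'=0$ has trivial binding group and no generic meromorphic solution. We also reprove the general form of the criterion given in \cite[Section 3.2]{FJN}, for any type internal to the constants over any differential field, and for both Pfaffian and rationally Pfaffian chains. This is Theorem \ref{thm:main} below.

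\subsection{Relationship with earlier work}

The only earlier proof we know is the one in \cite{FJN}. It first reduces to a fundamental type, weakly orthogonal to the constants, over an algebraically closed field. Necessity is then proved by an induction on many conjugate chains at once. That induction uses maximal internal quotients, binding groups relative to auxiliary families of types, the list of binding groups of order one equations, and Goursat's lemma. Sufficiency is proved group by group, from Kolchin's theorem on logarithmic differential equations. We need none of these steps.

Several of our ingredients are known. Singer \cite{Sin} showed that Eulerian Galois groups characterize the linear equations that can be solved by second order ones. A genus argument excludes elliptic curves in \cite{FJN}, following Jin and Moosa \cite{JM}; for a related result on unirational subfields of strongly normal extensions, see \cite[Theorem 1.2]{KS}. Lemma \ref{lem:riccati} is a form of the classical theorem that a genus zero equation without movable singularities is a Riccati equation \cite{Mat}, and its proof by descent of the genus and a M\"obius substitution is also used by Kumbhakar, Roy and Srinivasan \cite[Section 5]{KRS}. Lemma \ref{lem:galois} is a standard piece of model-theoretic Galois theory (cf.\ \cite{Poi83}), and Lemma \ref{lem:analytic} is a version of Seidenberg's embedding theorem \cite{Sei}. We prove all three lemmas, and use no result of \cite{FJN}.

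\subsection{Organization and method}

The simplification comes from working with subgroups that need not be normal. Adjoining a single solution of an equation $y'=f(y)$ cuts the binding group $H$ down to a subgroup $S$. By L\"uroth's theorem, the components of $H/S$ are points or rational curves, and a group acts on a rational curve through $\mathrm{PGL}_2$. Conversely, a subgroup $S$ with $H/S\subseteq\mathbb P^1$ is the stabilizer of a tuple of Pfaffian elements. These two observations give Propositions \ref{prop:step} and \ref{prop:down}, from which the criterion follows at once.

Section \ref{sec:prelim} collects background on binding groups and algebraic groups. Section \ref{sec:pfaff} contains the two propositions and the proof of Theorem A.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model theory}

Let $K$ be a differential field of characteristic zero, contained in an uncountable saturated model $\UU\models\mathrm{DCF}_0$ with $|\UU|>|K|$. Sets of cardinality less than $|\UU|$ are \emph{small}, tuples are finite, and \emph{definable} allows parameters. We write $\CC$ for the constants of $\UU$. When $K$ is countable one can take $\CC=\mathbb C$, as in \cite{FJN}.

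We use the following basic properties of $\mathrm{DCF}_0$, for which see \cite{Mar}. The theory is $\omega$-stable and eliminates imaginaries. The structure induced on $\CC$ is that of a pure algebraically closed field. The set $\dcl(A)$ is the differential field generated by $A$, and $\acl(A)$ is its algebraic closure. For differential fields $M\subseteq L$, a tuple $x$ is independent from $L$ over $M$ exactly when $M\gen x$ and $L$ are algebraically independent over $M$.

We need two more standard facts. The first is the stable embeddedness of the constants \cite[Appendix]{CH}.

\begin{fact}\label{fact:se}
Let $A$ be small. Tuples with the same type over $A\cup\CC$ are conjugate under $\Aut(\UU/A\cup\CC)$. A tuple fixed by this group lies in $\dcl(A\cup\CC)$.
\end{fact}

A stationary type $q\in S(K)$ is \emph{internal to the constants} if there are a small $B\supseteq K$ and a realization of $q$, independent from $B$ over $K$, that lies in $\dcl(B\cup\CC)$. Fix such a type, and put $\Gamma=\Aut(\UU/K\cup\CC)$. For $\sigma\in\Gamma$, let $\bar\sigma$ be its restriction to the set $q(\UU)$ of realizations of $q$. The \emph{binding group} of $q$ is $G=\{\bar\sigma:\sigma\in\Gamma\}$. The second fact is the existence theorem \cite[Theorem 7.4.8]{GST}, combined with the algebraicity of groups definable in algebraically closed fields \cite[Theorem 4.13]{Poi01}.

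\begin{fact}\label{fact:binding}
The group $G$ can be identified with the $\CC$-points of an algebraic group over $\CC$, in such a way that its action on $q(\UU)$ is relatively definable.
\end{fact}

The definable subgroups of $G$ are thus the Zariski closed ones, and they satisfy the descending chain condition. For a small set $A$, let $\Gamma_A$ be the pointwise stabilizer of $A$ in $\Gamma$, and put
\[ G_A=\{\bar\sigma:\sigma\in\Gamma_A\}. \]

\begin{lem}\label{lem:galois}
\leavevmode
\begin{enumerate}
\item For every small $A$, the subgroup $G_A$ is closed.
\item For every closed $S\le G$ there is a tuple $e$ such that $\bar\sigma S\mapsto\sigma(e)$ is a well-defined, definable bijection from $G/S$ onto the orbit $\Gamma e$.
\end{enumerate}
\end{lem}

\begin{proof}
As $G$ acts faithfully on $q(\UU)$, the chain condition gives a tuple $b$ of realizations of $q$ with trivial stabilizer in $G$.

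(1) For each formula $\varphi(x,y)$ over $K\cup A$, consider the $g\in G$ such that $\varphi(x,c)\leftrightarrow\varphi(gx,c)$ holds for all $x\in Gb$ and all tuples $c$ of constants. They form a definable subgroup containing $G_A$. If $g$ lies in all these subgroups, Fact \ref{fact:se} gives $\sigma\in\Gamma_A$ with $\sigma(b)=gb$, so $g=\bar\sigma$. Thus $G_A$ is an intersection of closed subgroups.

(2) By elimination of imaginaries, there is a formula $\theta(x,y)$ without parameters that defines the set $Sb$ for exactly one value $e$ of $y$. Then $\sigma(e)$ is the only value for which $\theta$ defines $\sigma(Sb)=\bar\sigma Sb$. This suffices, since $gSb=hSb$ if and only if $gS=hS$.
\end{proof}

\subsection{Algebraic groups acting on curves}

Recall that the quotient of an algebraic group by a closed subgroup is a smooth variety \cite{Ros}, and that in characteristic zero the genus of a curve is unchanged by extension of the ground field.

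By the chain condition, we can fix a series of closed subgroups
\begin{equation}\label{eq:series}
G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_s=R,
\end{equation}
with every quotient finite or isomorphic to $\mathbb G_a$, $\mathbb G_m$ or $\mathrm{PSL}_2$, such that $R$ is minimal among the last terms of all such series. So \emph{$G$ is Eulerian if and only if $R=1$}. (In characteristic zero, definable isomorphisms of algebraic groups are algebraic, so ``isomorphic'' may be read in either sense.)

\begin{lem}\label{lem:R}
The group $R$ is connected, and every algebraic action of $R$ on a smooth irreducible curve of genus zero is trivial.
\end{lem}

\begin{proof}
The series \eqref{eq:series} cannot be prolonged, so $R$ is connected and has no quotient $\mathbb G_a$, $\mathbb G_m$ or $\mathrm{PSL}_2$. A smooth curve of genus zero is an open subset of $\mathbb P^1$, and its automorphisms extend to $\mathbb P^1$. An action on it is therefore given by a definable homomorphism $R\to\mathrm{PGL}_2(\CC)=\mathrm{PSL}_2(\CC)$. The image is a proper connected closed subgroup, hence solvable. It is trivial, since a nontrivial connected solvable linear group has a quotient $\mathbb G_a$ or $\mathbb G_m$.
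\end{proof}

\section{Pfaffian elements, types and functions}\label{sec:pfaff}

\subsection{Preliminaries on Pfaffian chains}

\begin{defn}
A tuple $(a_1,\dots,a_r)$ in a differential field extension of $K$ is a \emph{Pfaffian chain} over $K$ if $a_i'\in K[a_1,\dots,a_i]$ for all $i$. It is a \emph{rational Pfaffian chain} if $a_i'\in K(a_1,\dots,a_i)$ for all $i$. The elements of $K[a_1,\dots,a_r]$ are then called \emph{Pfaffian}, respectively \emph{rationally Pfaffian}. A type over $K$ is (rationally) Pfaffian if the coordinates of one of its realizations, and hence of all of them, are so.
\end{defn}

Let $\PP$ be the set of Pfaffian elements of $\UU$. It is invariant under $\Aut(\UU/K)$.

\begin{lem}\label{lem:closure}
Every element of $\PP$ is the last term of a Pfaffian chain. The set $\PP$ is an algebraically closed differential field containing $K$ and $\CC$, and it contains every $u\in\UU$ with $u'\in\PP[u]$.
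\end{lem}

\begin{proof}
The ring $B$ generated over $K$ by a Pfaffian chain is closed under the derivation. So any $x\in B$ can be appended to the chain. So can $1/x$ if $x\ne0$, because $(1/x)'=-x'(1/x)^2$. As chains can be concatenated, $\PP$ is a differential field containing $K$. If $u'$ is a polynomial in $u$ over $\PP$, then $u$ can be appended to a chain containing the coefficients. This applies when $u$ is constant. It also applies when $u$ is algebraic over $\PP$, since then $u'\in\PP(u)=\PP[u]$.
\end{proof}

The next lemma serves only to pass from elements of $\UU$ to functions. We write $\Mer(D)$ for the field of meromorphic functions on a domain $D\subseteq\mathbb C$.

\begin{lem}\label{lem:analytic}
Let $F\subseteq\Mer(D)$ be a differential field with $|F|<2^{\aleph_0}$, and let $F(z)=F(z_1,\dots,z_r)$ be a differential field extension of $F$. For some disc $D_1\subseteq D$, there is a differential embedding $F(z)\to\Mer(D_1)$ over $F$ that sends each $z_i$ to a holomorphic function.
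\end{lem}

\begin{proof}
By the bound on $|F|$, some $t_0\in D$ is neither a zero nor a pole of any nonzero element of $F$. Evaluation at $t_0$ embeds the field $F$ in $\mathbb C$, and by the same bound it extends to a field embedding $v:F(z)\to\mathbb C$. The map
\[ T(x)=\sum_{j\ge0}v(x^{(j)})\frac{(t-t_0)^j}{j!} \]
is a differential embedding of $F(z)$ in $\mathbb C[[t-t_0]]$, and it sends each element of $F$ to its Taylor series. Write $z_i'=Q_i(z)/Q(z)$, where $Q_i,Q$ are polynomials over $F$ and $Q(z)\neq0$. Then $T(z)$ is a formal solution of the system $y_i'=Q_i(y)/Q(y)$. This system is holomorphic near $(t_0,v(z))$, because $v(Q(z))\neq0$. By Cauchy's existence theorem, the series $T(z_i)$ converge on a disc $D_1\subseteq D$ around $t_0$.
\end{proof}

\subsection{The criterion for internal types}

We keep the type $q$, its binding group $G$ and the subgroup $R$ of Section \ref{sec:prelim}. We first show that a step in a chain cannot cut the binding group below $R$.

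\begin{prop}\label{prop:step}
Let $F\supseteq K$ be a small differential field, and let $a\in\UU$ satisfy $a'\in F(a)$. If $R\le G_F$, then $R\le G_{F(a)}$.
\end{prop}

\begin{proof}
Put $H=G_F$ and $S=G_{F(a)}$; these are closed by Lemma \ref{lem:galois}(1). Let $Z$ be the component of the smooth variety $H/S$ that contains the coset $S$. As $R$ is connected, it acts on $Z$. It suffices to show that this action is trivial.

Choose a small algebraically closed differential field $L\supseteq F(a)$ over which $G$, its action on $q(\UU)$, the projection $H\to H/S$ and $Z$ are all defined. By saturation, $Z$ has a $\CC$-point $w$ that is generic over $L$. Write $w=\bar\sigma S$ with $\sigma\in\Gamma_F$. We claim that
\begin{equation}\label{eq:key}
L(w)\subseteq L(\sigma(a)).
\end{equation}
Since $\sigma(a)'\in F(\sigma(a))$, the right-hand side is a differential field, so it is definably closed. We therefore need only show that an automorphism $\tau$ of $\UU$ fixing $L$ pointwise and fixing $\sigma(a)$ also fixes $w$. The automorphism $\rho=\tau\sigma\tau^{-1}$ lies in $\Gamma_F$, and $\rho(a)=\sigma(a)$ because $a\in L$. Thus $\sigma^{-1}\rho\in\Gamma_{F(a)}$, so $\bar\rho S=\bar\sigma S$. Also $\tau(\bar\sigma)=\bar\rho$, because the action of $G$ is defined over $L$. Hence $\tau(w)=\bar\rho S=w$, which proves \eqref{eq:key}.

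Now $L(w)$ is the function field of $Z$ over $L$. By \eqref{eq:key} and L\"uroth's theorem, $Z$ is a point or a curve of genus zero. So $R$ acts trivially on $Z$, by Lemma \ref{lem:R}.
\end{proof}

For the converse, we produce Pfaffian elements from subsets of the projective line.

\begin{lem}\label{lem:riccati}
Let $X\subseteq\UU^m$ be nonempty and definable over $\PP$. If $X$ is in definable bijection with a subset of $\mathbb P^1(\CC)$, using any parameters, then $X\cap\PP^m\neq\emptyset$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:closure}, $X$ is defined over a small algebraically closed differential field $M\subseteq\PP$. If $X$ is finite, then $X\subseteq M^m$. Otherwise $X$ is in definable bijection with a cofinite subset of $\mathbb P^1(\CC)$, and has Morley rank one. Let $L\supseteq M$ be a small algebraically closed differential field over which the bijection is defined. Take $c\in\CC\setminus L$ and let $x\in X$ correspond to it, so that $L\gen x=L(c)$.

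Since $X$ has rank one and $x$ is not algebraic over $L$, the tuple $x$ is independent from $L$ over $M$. As $M$ is algebraically closed, $M\gen x$ and $L$ are linearly disjoint over $M$. Their compositum is $L(c)$, so $M\gen x$ is a function field in one variable over $M$, of genus zero. Thus $M\gen x=M(u)$ for some $u$, and $L(u)=L(c)$. Consequently $c=(\alpha u+\beta)/(\gamma u+\delta)$ with $\alpha,\beta,\gamma,\delta\in L$ and $\alpha\delta-\beta\gamma\ne0$. The equation $c'=0$ reads
\[ (\alpha\delta-\beta\gamma)\,u'=(\alpha u+\beta)(\gamma'u+\delta')-(\alpha'u+\beta')(\gamma u+\delta). \]
So $u'\in L[u]\cap M(u)=M[u]$. By Lemma \ref{lem:closure} we get $u\in\PP$, and hence $x\in\PP^m$.
\end{proof}

\begin{prop}\label{prop:down}
There is a finite set $A\subseteq\PP$ with $G_A\le R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:galois}(1) and the chain condition, there is a finite $A\subseteq\PP$ for which $H=G_A$ is minimal. Suppose that $H\not\le R$, and let $j<s$ be the largest index in \eqref{eq:series} with $H\le G_j$. If $G_j/G_{j+1}$ is finite, put $S=H\cap G_{j+1}$. Otherwise $G_j/G_{j+1}$ acts faithfully on $\mathbb P^1(\CC)$ by M\"obius transformations, and we let $S$ be the stabilizer in $H$ of a point that $H$ moves. In both cases $S$ is a proper closed subgroup of $H$, and $H/S$ is in definable bijection with a subset of $\mathbb P^1(\CC)$.

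Let $e$ be the tuple given for $S$ by Lemma \ref{lem:galois}(2). The orbit $X=\Gamma_Ae$ is then a definable set, in definable bijection with $H/S$. Its canonical parameter is fixed by $\Gamma_A$, so by Fact \ref{fact:se} it lies in $\dcl(K\cup A\cup\CC)\subseteq\PP$. By Lemma \ref{lem:riccati}, some point of $X$ has its coordinates in $\PP$. Since $\PP$ is $\Gamma$-invariant, so does $e$. But $G_{A\cup e}\le S$, which contradicts the minimality of $H$.
\end{proof}

Let $N$ be the differential field generated by $K$, $\CC$ and the coordinates of all realizations of $q$. The restriction of $\sigma\in\Gamma$ to $N$ depends only on $\bar\sigma$, so $G$ acts on $N$.

\begin{thm}\label{thm:main}
Let $q\in S(K)$ be internal to the constants, with binding group $G$. For $x\in N$, the following are equivalent:
\begin{enumerate}
\item $x$ is Pfaffian,
\item $x$ is rationally Pfaffian,
\item $x$ is fixed by $R$.
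\end{enumerate}
In particular, $q$ is Pfaffian if and only if it is rationally Pfaffian, if and only if $G$ is Eulerian.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), so that $x\in F=K(a_1,\dots,a_r)$ for a rational Pfaffian chain $(a_1,\dots,a_r)$. Starting from $R\le G=G_K$ and applying Proposition \ref{prop:step} to each $a_i$ in turn, we get $R\le G_F$. This gives (3).

Assume (3), and take $A$ as in Proposition \ref{prop:down}. Then $\Gamma_A$ fixes $x$, so $x\in\dcl(K\cup A\cup\CC)\subseteq\PP$ by Fact \ref{fact:se}. This gives (1).

It follows that $q$ is (rationally) Pfaffian exactly when $R$ fixes $q(\UU)$ pointwise, that is, when $R=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We apply Theorem \ref{thm:main} with $q=p$.

(1) Let $f\in\Mer(D)$ be a generic solution. Every differential embedding of $K\gen f$ in $\UU$ over $K$ sends $f$ to a realization of $p$.

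Suppose that, after shrinking $D$, the function $f$ belongs to a $\mathbb C$-Pfaffian chain $f_1,\dots,f_r$. Let $c_1,\dots,c_k\in\mathbb C$ be the coefficients in the equations of this chain. Then $(c_1,\dots,c_k,t,f_1,\dots,f_r)$ is a Pfaffian chain over $K$. By saturation, the differential field that it generates over $K$ embeds in $\UU$ over $K$. So $p$ is Pfaffian and $G$ is Eulerian.

Conversely, let $G$ be Eulerian, and identify $K\gen f$ with a subfield of $\UU$. Then $f\in\PP$, so $f$ is the last term of a Pfaffian chain $(a_1,\dots,a_r)$ over $K$. The coefficients of its equations lie in a countable differential field $K_0\subseteq K$, and have a common denominator $d\in\mathbb C[t]$. Apply Lemma \ref{lem:analytic} with $F=K_0\gen f$ and $z_i=a_i$. We get holomorphic functions $f_1,\dots,f_r$ on a disc, with $f_r=f$ and $f_i'\in\mathbb C[t,1/d,f_1,\dots,f_i]$. Since $(1/d)'=-d'(1/d)^2$, the functions $1/d,f_1,\dots,f_r$ form a $\mathbb C$-Pfaffian chain on any smaller disc where $d$ has no zero.

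(2) Let $a\models p$. Then $K\gen a=K(a,a',\dots,a^{(n)})$, and Lemma \ref{lem:analytic} embeds this field over $K$ in some $\Mer(D_1)$. The image of $a$ is a generic solution of $(E)$.
\end{proof}

\begin{exam}
Suppose that $G$ is an abelian variety, or $\mathrm{SL}_n$ with $n\ge3$. Then $G$ has no nontrivial quotient of the kind allowed in \eqref{eq:series}, so $R=G$. By Theorem \ref{thm:main} and Fact \ref{fact:se}, the only Pfaffian elements of $N$ are those of $K(\CC)$. This covers the applications in \cite{FJN} to the Weierstrass function and to linear equations with Galois group $\mathrm{SL}_n$.
\end{exam}

\end{document}
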